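\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bj}{\mathbf j}
\newcommand{\br}{\mathbf r}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{even}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
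\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Equivariant Casson invariants]{Equivariant Casson invariants, torsion,\\ and the Rohlin invariants of homology $3$-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The group $H^1(Y;\Z_N)$ acts on the moduli space of projectively flat connections in an admissible $U(N)$ bundle over a closed oriented $3$-manifold $Y$. We lift the signed count of these connections to the Burnside ring of the group, and compute the lift in terms of Reidemeister torsion for every $Y$, every $N$ and every admissible bundle. For homology $3$-tori and $N=2$, this refines both the congruence of Ruberman and Saveliev and its known integral version. When the triple cup product is odd, the refinement recovers the Rohlin invariants of all eight spin structures up to a common constant.
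\end{abstract}

\maketitle

\section{Introduction}

Invariants of Casson type count flat connections, and their parities are often Rohlin invariants. Ruberman and Saveliev \cite{RS} traced one instance of this to a symmetry. Let $Y$ be a homology $3$-torus, and let $m$ be the triple cup product of a basis of $H^1(Y;\Z)$. Their invariant $\lambda'''(Y,w)$ is half the signed number of projectively flat $U(2)$ connections with Stiefel--Whitney class $w\ne0$. By finding the smallest orbits of $H^1(Y;\Z_2)$ on these connections, they proved that $\lambda'''(Y,w)\equiv m\pmod 2$. The integer itself is now known to be $\pm m^2$, by work of Poudel \cite{P}.

In this paper we compute the count together with the group action. We treat all orbit types, all ranks, and all closed $3$-manifolds that carry an admissible bundle.

Here is the setting. Let $Y$ be closed, connected and oriented, and put $H=H_1(Y;\Z)$. A Hermitian bundle $E\to Y$ of rank $N\ge2$ is \emph{admissible} if $d=c_1(E)[\Sigma]$ is prime to $N$ for some closed oriented surface $\Sigma\subset Y$. We can and do take $\Sigma$ connected and of genus $g\geq 1$, and we write $\theta\in H^1(Y;\Z)$ for its dual. We view $\Gamma=H^1(Y;\Z_N)$ as the multiplicative group of characters $\chi$ of $H$ with $\chi^N=1$. Tensoring with the flat line bundles $\C_\chi$ gives an action of $\Gamma$ on the moduli space $\M$ of projectively flat connections in $E$ with fixed determinant.

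For a subgroup $K\subset\Gamma$, let $\lambda_K(Y,E)$ be the signed count of the fixed set $\M^K$, after perturbation. The precise definition is in Section~\ref{S:def}. The signs depend on the same choice that normalizes the Reidemeister torsion of $Y$, which we call a framing. For the trivial subgroup, $\lambda_1$ is the Euler characteristic of instanton homology up to sign, so $\lambda_1=\pm2\lambda'''$ in the situation of \cite{RS}. We show that the $\lambda_K$ are the fixed point numbers of a unique virtual finite $\Gamma$-set $\bl(Y,E)$. This element of the Burnside ring of $\Gamma$ is the \emph{equivariant Casson invariant}.

Given $K$, define coprime positive integers $s,n$ and a subgroup $R$ by
\begin{equation}\label{E:snR}
\frac{|K|}{N}=\frac sn,\qquad R=K^s=\{\chi^s\mid\chi\in K\}.
\end{equation}
We state the result for homology tori first. In that case $E$ is admissible exactly when $w=c_1(E)\bmod N$ has order $N$, and then $\Gamma_w=\{\chi\in\Gamma\mid\chi\cup w=0\}$ is isomorphic to $\Z_N^2$. Let $\Delta\in\Z[H]$ be the symmetric Alexander polynomial of $Y$, with $\Delta(1)=m^2$, and use a framing for which the torsion is $\Delta$.

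\begin{theorem}\label{T:tori}
Let $E$ be an admissible bundle of rank $N$ over a homology $3$-torus $Y$. If $K\subset\Gamma_w$ and $m$ is prime to $s$, then
\[
\lambda_K(Y,E)=N\,m^{2n-2}\prod_{1\ne\chi\in R}\Delta(\chi)^n .
\]
For every other subgroup, $\lambda_K(Y,E)=0$.
\end{theorem}

Here $0^0=1$. In prime rank the decomposition into orbits is short enough to write out.

\begin{corollary}\label{C:prime}
Suppose in addition that $N$ is prime. Put $\ep=0$ if $N$ divides $m$, and $\ep=1$ otherwise. For each of the $N+1$ subgroups $C\subset\Gamma_w$ of order $N$, put $\Delta_C=\prod_{1\ne\chi\in C}\Delta(\chi)$. Then
\[
\bl(Y,E)=\ep\,[\Gamma/\Gamma_w]+\sum_C\frac{\Delta_C-\ep}{N}\,[\Gamma/C]
+\frac{m^{2N-2}+N\ep-\sum_C\Delta_C}{N^2}\,[\Gamma].
\]
\end{corollary}

For $N=2$ the three terms are the orbits with two, four and eight elements. Taking cardinalities modulo $4$ gives the main theorem of \cite{RS}. The last two terms are not determined by the cohomology ring; see Remark~\ref{R:trefoil}.

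For general $Y$, identify $H^2(Y;\Z)$ with $H$ by Poincar\'e duality, so that characters can be evaluated on Chern classes, and write $c_1(\chi)=c_1(\C_\chi)$. We call $K$ \emph{compatible} with $E$ if the following two conditions hold.
\begin{enumerate}
\item[(C1)] $\chi(c_1(E))=\chi(c_1(\chi))^{\binom N2}$ for all $\chi\in K$.
\item[(C2)] There is a splitting $K=\langle a\rangle\times\langle b\rangle\times K'$, with $|K'|$ prime to $s$, for which $c_1(E)+\binom N2(c_1(a)+c_1(b))$ is a multiple of $\bar a\cup\bar b$ in $H^2(Y;\Z_s)$.
\end{enumerate}
In (C2), $\bar a=a^{\ord(a)/s}$ and $\bar b=b^{\ord(b)/s}$ are viewed as classes in $H^1(Y;\Z_s)$. The exponents are integers by \eqref{E:snR}, because both orders divide $N$. Condition (C2) is vacuous when $|K|$ divides $N$.

Let $H_R\subset H$ be the common kernel of the characters in $R$, and let $\tau(\chi)$ be the torsion of $Y$ with coefficients in $\C_\chi$. If $b_1(Y)\ge2$, there is an element $\Delta\in\Z[H]$, Turaev's torsion, with $\tau(\chi)=\Delta(\chi)$ for all $\chi\neq1$.

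\begin{theorem}\label{T:main}
Let $E$ be an admissible bundle of rank $N$ over a closed connected oriented $3$-manifold $Y$, with any framing. If $K$ is not compatible with $E$, then $\lambda_K(Y,E)=0$. If $K$ is compatible and $b_1(Y)\ge2$, then
\begin{equation}\label{E:main2}
\lambda_K(Y,E)=N\,\frac{|H_R/sH_R|}{s^3}\;\Delta(1)^{n-1}\prod_{1\ne\chi\in R}\Delta(\chi)^n .
\end{equation}
If $K$ is compatible and $b_1(Y)\geq 1$ is arbitrary, then
\begin{equation}\label{E:main1}
\lambda_K(Y,E)=N\,\frac{|H_R/sH_R|}{s^3}\prod_{1\ne\chi\in R}\tau(\chi)\;\cdot\;
Z_{n,d'}\Big(\prod_{\chi\in R}\tau(\chi t^\theta)\Big).
\end{equation}
Here $sd'\equiv d\pmod n$, the universal expression $Z_{n,d'}$ is defined by \eqref{E:Phi}, and the right side of \eqref{E:main1} is read as zero if a factor $\tau(\chi)$ vanishes.
\end{theorem}

The congruence of \cite{RS} identifies $\lambda'''$ modulo $2$ with the sum of the Rohlin invariants $\rho(Y,\s)\in\Z_2$ over the eight spin structures $\s$. The orbits with four elements detect the individual terms.

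\begin{theorem}\label{T:rohlin}
Let $Y$ be a homology $3$-torus with $m$ odd. For a non-trivial $a\in H^1(Y;\Z_2)$, let $n_a$ be the coefficient of $[\Gamma/\langle a\rangle]$ in $\bl(Y,E)$, where $E$ is any admissible bundle of rank two with $a\cup w=0$. Then $n_a$ is even, and there is a unique spin structure $\s_0$ such that, for all non-trivial $a$,
\[
\rho(Y,\s_0+a)\equiv\rho(Y,\s_0)+1+n_a/2\pmod2 .
\]
\end{theorem}

Earlier work deals with the two ends of the subgroup lattice. For $K=1$ and $N=2$, Poudel \cite{P} expressed the count through Lescop's invariant, for suitable bundles over manifolds with $b_1\ge1$. For $K=1$ and higher rank, the case of knots was studied by Frohman \cite{F}, Frohman and Nicas \cite{FN}, and Boden and Nicas \cite{BN}. Powers of Lescop's invariant are predicted on physical grounds in \cite{MM,HT}. At the other end, Scaduto and Stoffregen \cite{SS} extended the argument of \cite{RS} to all admissible $U(2)$ bundles by counting connections with stabilizer $\Z_2^2$. Condition (C2) generalizes the cup product equation in those two papers. The point of Theorem~\ref{T:main} is that it covers all subgroups, with signs.

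The proof begins with $K=1$. We cut $Y$ along $\Sigma$ and compute a Lefschetz number, following the idea of \cite{F,FN} and of Donaldson \cite{D}. Next we write a $K$-fixed connection as a direct image from an abelian cover. Over Riemann surfaces this construction is due to Narasimhan and Ramanan \cite{NR} for cyclic $K$, and to Barajas and Garc\'\i a-Prada \cite{BG} in general. It reduces $\lambda_K$ to total counts in rank $n$ on the cover, one for each possible determinant, and the number of determinants is a torsion. Products of values of an Alexander polynomial arise in a similar way in Kronheimer's computation for knot surgery \cite{K}. No equivariant transversality is needed, since each fixed set is perturbed separately.

\section{The invariant $\bl$}\label{S:def}

In this section we define the numbers $\lambda_K$, describe them by projective representations, and compare our signs with those of Floer theory.

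\subsection{Euler numbers}

Let $\sigma$ be a smooth section of a Hilbert bundle $\E$ over a Hilbert manifold $U$, possibly of finite dimension. Assume that its zero set $Z$ is compact and that $D\sigma$ is Fredholm of index zero along $Z$. An orientation of $\det D\sigma$ along $Z$ determines an \emph{Euler number} $e(\sigma)$, the signed count of the zeros near $Z$ of a small generic perturbation. Only the germ along $Z$ matters.

A \emph{local equivalence} from $(U,\E,\sigma)$ to $(U',\E',\sigma')$ consists of a smooth map $f:U\to U'$ and a bundle map $\hat f:\E\to f^*\E'$, defined near $Z$, such that $\hat f\sigma=\sigma'\circ f$. We require that at each zero they induce isomorphisms between the kernels and between the cokernels of $D\sigma$ and $D\sigma'$.

\begin{lemma}\label{L:euler}
If a local equivalence preserves orientations and every point of $Z'$ has exactly $k$ preimages in $Z$, then $e(\sigma)=k\,e(\sigma')$.
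\end{lemma}

\begin{proof}
Replace $U$ by the total space of $f^*TU'$, the section by $(x,v)\mapsto(\sigma(x),v)$, and $f$ by $\exp_{f(x)}v$. This does not change $e(\sigma)$. After parallel transport we can write
\[
\sigma'(\exp_{f(x)}v)=\hat f\sigma(x)+b(x,v)v,
\]
where $b=D\sigma'$ at the zeros. The bundle map $(\hat f,b)$ is onto along $Z$, because $\hat f$ is onto on cokernels. We may therefore assume that $f$ is a submersion and that $\hat f$ is onto.

Split $\E=f^*\E'\oplus\ker\hat f$, so that $\sigma=(\sigma'\circ f,\kappa)$. By the snake lemma, $D\kappa:\ker Df\to\ker\hat f$ is invertible along $Z$. Near $Z$, the set $\kappa^{-1}(0)$ is thus a submanifold on which $f$ is a local diffeomorphism. By compactness, $f$ restricts to a $k$-sheeted covering of a neighborhood of $Z'$. Now pull back a generic perturbation of $\sigma'$.
\end{proof}

\subsection{Torsion and signs}

Let $Y_0\to Y$ be a simple homotopy equivalence from a finite cell complex. A \emph{framing} consists of orientations of the cells, a matching of the odd cells with the even cells, and a path joining each matched pair. For a flat bundle $\V$, it gives an isomorphism $J:C^{\odd}(Y_0;\V)\to C^{\ev}(Y_0;\V)$. If the cochain complex is acyclic, with coboundary $\delta$ and chain contraction $\eta$, the torsion is
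\[
\tau(\V)=\det\big(J^{-1}(\delta+\eta):C^{\odd}\to C^{\odd}\big).
\]
Otherwise we set $\tau(\V)=0$.

For real $\V$, the framing also orients $\det H^{\odd}\otimes(\det H^{\ev})^*$. Namely, an isomorphism $\kappa:H^{\odd}\to H^{\ev}$ of harmonic cochains is positive if $\det J^{-1}(\delta+\delta^*+\kappa)>0$. In the acyclic case this orientation is the sign of $\tau(\V)$. Torsions and orientations have the following properties.
\begin{enumerate}
\item[(T1)] They are multiplicative under direct sums.
\item[(T2)] Let $p:\tilde Y\to Y$ be a finite cover with the lifted framing. They are the same for $\V$ over $\tilde Y$ as for $p_*\V$ over $Y$.
\item[(T3)] Two framings, possibly on different complexes, differ by a unit $\pm h$ with $h\in H$. The torsion changes by the factor $\det(\pm\hol_\V(h))$, and the orientation by its sign. All such units occur.
\end{enumerate}
The first two are immediate from the definitions. The third is the usual invariance of torsion under elementary base changes and stabilizations.

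We use the following facts from \cite[Chapters I--III]{T}. If $b_1(Y)\ge2$, there is a $\Delta\in\Z[H]$ such that $\tau(\chi)=\Delta(\chi)$ for all non-trivial $\chi:H\to\C^*$. For a homology torus, $\Delta$ is the Alexander polynomial. It can be made symmetric by multiplying by a unit, and $\Delta(1)=\pm m^2$.

\subsection{Definition of $\lambda_K$}

Fix a connection in $L=\det E$, and let $\g_E$ be the bundle of traceless skew-Hermitian endomorphisms of $E$. Let $\B^*$ be the space of irreducible connections in $E$ of Sobolev class $L^2_3$ with this determinant, modulo gauge transformations of determinant one. Equivalently, $\B^*$ is the set of isomorphism classes of irreducible unitary connections of rank $N$ with determinant isomorphic to $L$.

The traceless curvature $F^0_A$ is a $\Gamma$-equivariant section of the bundle over $\B^*$ with fiber $\ker d_A\subset\Omega^2(Y;\g_E)$. Since $d$ is prime to $N$, every projectively flat connection is irreducible, even over $\Sigma$. Hence the zero set $\M$ is compact. The linearization has kernel $H^1(Y;\g_E)$ and cokernel $H^2(Y;\g_E)$, while $H^0$ and $H^3$ vanish.

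If $[A]\in\B^*$ is fixed by $K$, there are parallel unitary isomorphisms
\[
u_\chi:\C_\chi\otimes E\to E,\qquad\chi\in K,
\]
each unique up to a scalar. Conjugation by these defines an action of $K$ on $\g_E$, with invariant subbundle $\g_E^K$. On the submanifold $(\B^*)^K$, the curvature is a section of the $K$-invariant subbundle. At a zero, its kernel and cokernel are $H^1(Y;\g_E^K)$ and $H^2(Y;\g_E^K)$, so a framing orients its determinant line. This orientation is continuous by Proposition~\ref{P:burnside} below. We define $\lambda_K(Y,E)$ to be the Euler number of this section. In the non-degenerate case,
\[
\lambda_K(Y,E)=\sum_{[A]\in\M^K}\sign\tau(\g_E^K,A).
\]

\subsection{Projective representations}\label{S:reps}

Cutting $Y$ along $\Sigma$ gives a connected cobordism from $\Sigma$ to itself. It is built on its first end from $k$ one-handles and $k$ two-handles. So it collapses to a complex $X$ obtained by attaching $k$ two-cells to $X_0=\Sigma\vee\bigvee_kS^1$. Give $\Sigma$ its standard cell structure, and represent the second end by a cellular map $j:\Sigma\to X$. We take $Y_0=X\cup(\Sigma\times[0,1])$, glued by the inclusion and by $j$. Its cochain complex is
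\begin{equation}\label{E:cone}
C^*(X)\oplus C^{*-1}(\Sigma),\qquad\delta(u,v)=(\delta u,\;u|_\Sigma-j^*u-\delta v),
\end{equation}
where $j^*$ includes parallel transport along $[0,1]$.

Let $G=SU(N)$, with Lie algebra $\g$. Choose an $N$th root of the holonomy of $L$ along each one-cell, and use it to scale holonomies in $E$ into $G$. For a projectively flat connection, each relator then has a prescribed central value. Let $\R\subset G^{2g}$ be the set where the surface relator has its prescribed value, which is a primitive $N$th root of unity. This is a regular level set on which $PU(N)$ acts freely. Put $M=\R/PU(N)$.

As in \cite[Section 3]{RS}, holonomy identifies $\M$ with the set of conjugacy classes of triples $(y,x,T)\in\R\times G^k\times G$ such that
\begin{equation}\label{E:rel}
y=T\,\bj(y,x)\,T^{-1},\qquad\br(y,x)=1.
\end{equation}
The components of $\bj$ and $\br$ are the words describing $j$ and the $k$ two-cells, multiplied by central constants. If $\br(y,x)=1$, then $\bj(y,x)\in\R$.

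Let $\pi$ be the nearest point retraction onto $\R$, and let $U$ be a small invariant neighborhood of the solutions in $(\R\times G^k\times G)/PU(N)$. The solutions are the zeros of the $\Gamma$-equivariant section
\[
\sigma(y,x,T)=\big(-\exp_y^{-1}\pi(T\bj T^{-1}),\ \log\br\big)
\]
of the bundle $\E\to U$ with fiber $T_y\R\oplus\g^k$.

At a solution, the complex \eqref{E:cone} with coefficients in $\g_E$ has three cancelling pairs $\g\to\g$. One comes from the injective coboundary on $C^0$. The other two come from the two copies of the surjection $C^1(\Sigma)\to C^2(\Sigma)$, whose kernel is $T_y\R$. Cancelling the three pairs leaves $D\sigma:TU\to\E$.

\begin{lemma}\label{L:hol}
Holonomy defines a $\Gamma$-equivariant local equivalence from $(\B^*,F^0)$ to $(U,\sigma)$, which is bijective on zeros. On kernels and cokernels it induces the de Rham isomorphism followed by this cancellation.
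\end{lemma}

\begin{proof}
Send a connection near $\M$ with holonomies $(y,x,T)\in G^{2g+k+1}$ to $(\pi y,x,T)$. For each two-cell $e$ of $Y_0$, let $\epsilon_e(y,x,T)\in\g$ be the logarithm of the defect in the corresponding relation.

Since $\epsilon_\Sigma$ cuts out $\R$ transversely, replacing $y$ by $\pi y$ changes any smooth function by a linear expression in $\epsilon_\Sigma$ with smooth coefficients. Hadamard's lemma therefore writes $\sigma(\pi y,x,T)$ as a linear expression in the $\epsilon_e$ with smooth coefficients. We make these equivariant by averaging. At a solution, the coefficients of the $\epsilon_e$ with $e\neq\Sigma$ are the orthogonal projection $\g^{2g}\to T_y\R$ and the identity of $\g^k$.

By the non-abelian Stokes formula, $\epsilon_e$ is the integral of $F_A^0$ over $e$ against a kernel which depends smoothly on $A$. When $F_A^0=0$, the kernel is parallel transport. Composing these two linear expressions gives $\hat f$.

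The assertion about kernels holds because the derivative of holonomy is integration over one-cells. Since $H^2(\Sigma;\g_E)=0$, every class in $H^2(Y;\g_E)$ has a representative with zero integral over the top cell of $\Sigma$. The description of the coefficients then gives the assertion about cokernels.
\end{proof}

Taking $K$-invariant parts gives a local equivalence of fixed sets. By Lemma~\ref{L:euler}, each $\lambda_K$ can be computed from $\sigma$.

\begin{proposition}\label{P:burnside}
The orientations defined by a framing are continuous on each $\M^K$. There is a unique element $\bl(Y,E)$ of the Burnside ring of $\Gamma$ whose number of $K$-fixed points is $\lambda_K(Y,E)$ for all $K$.
\end{proposition}

\begin{proof}
By (T3) we may use the complex $Y_0$ above. The cancellation and $J$ give a continuous equivariant isomorphism $TU\oplus\g^3\cong\E\oplus\g^3$ along $\M$, where $\g$ now stands for the adjoint bundle over $U$. Its $K$-invariant part induces the orientation on $\M^K$, which is therefore continuous.

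Shrink $U$, extend the isomorphism over it, and embed $U$ equivariantly in a representation $\mathbb V$ of $\Gamma$, with normal bundle $\nu$. After enlarging $\mathbb V$ we obtain $\E\oplus\nu\cong TU\oplus\nu=U\times\mathbb V$. The map $(x,v)\mapsto(\sigma(x),v)$ from a tubular neighborhood to $\mathbb V$ has compact zero set. Its Pontryagin--Thom collapse is an equivariant self-map of the sphere $S^{\mathbb V}$, whose degree on the $K$-fixed sphere is $\lambda_K$. By Segal's theorem, the fixed point degrees of such a map are the fixed point numbers of a unique virtual $\Gamma$-set; see \cite[II.8]{tD}.
\end{proof}

\begin{remark}
Suppose $N$ is odd and $\M$ is non-degenerate. Then $\g_E/\g_E^K$ has a parallel complex structure, so its torsion is positive. It follows that the coefficient of $[\Gamma/K]$ in $\bl$ is the signed number of orbits with stabilizer $K$. For even $N$, an orbit can also contribute correction terms with smaller stabilizers.
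\end{remark}

\subsection{Comparison with the Floer index}

\begin{proposition}\label{P:floer}
Up to an overall sign, $\lambda_1(Y,E)$ is the count of perturbed projectively flat connections with signs given by the mod $2$ Floer index. In particular, $\lambda_1=\pm2\lambda'''(Y,w)$ for a homology torus and $N=2$.
\end{proposition}

\begin{proof}
The signs given by mod $2$ spectral flow are those of an orientation of the determinant line of $d_A+d_A^*:\Omega^{\odd}\to\Omega^{\ev}$ over the connected space $\B^*$. It suffices to show that our orientation along $\M$ extends over $\B^*$.

Choose a Morse function $\varphi$ and a metric which is Euclidean in Morse charts and has Morse--Smale gradient. Since $\g_E$ is oriented, (T3) shows that a change of framing alters our orientation by a constant sign. We may thus use the cells of $\varphi$. Consider Witten's deformation $D_{A,t}$, the sum of $e^{-t\varphi}d_Ae^{t\varphi}$ and its adjoint.

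For $A$ in a compact set and $t$ large, the singular values of $D_{A,t}$ are either bounded independently of $t$ or at least a constant times $\sqrt t$. Orthogonal projection of the Gaussian forms at the critical points $x$ identifies the span of the low modes with $\bigoplus_x(\g_E)_x$. These statements do not need flatness, because changing $A$ changes $D_{A,t}$ by a bounded operator independent of $t$. The map $J$ is defined on this sum for every $A$. It orients $\det D_{A,t}$ continuously and gauge invariantly, and hence it orients $\det D_{A,0}$ over $\B^*$.

If $A$ is projectively flat, the kernel and cokernel are the cohomology of $\g_E$ for all $t$, and the low modes form a subcomplex. Multiplication by $e^{t\varphi}$ followed by integration over cells is a chain isomorphism from it to the cellular complex. In the above identification its matrix is $1+o(1)$ up to a positive diagonal factor. This is the theorem of Helffer and Sj\"ostrand, proved for flat bundles in \cite[Section 6]{BZ}. So the two orientations agree along $\M$.
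\end{proof}

\section{The total count}

In this section we compute $\lambda_1$. The result will be applied to covers of $Y$, so we make no assumption on $H$.

\subsection{The moduli space over a surface}

Let $f$ be a rational function with $f(t^{-1})=f(t)$, and let $d$ be prime to $n$. Write $\{\,\cdot\,\}$ for the fractional part, and set
\begin{equation}\label{E:Phi}
\begin{gathered}
P_\nu=(1-t^{2\nu})\prod_{i=1}^{\nu}\Big(\frac{1-t^{2i-1}}{1-t^{2i}}\Big)^2f(t^{2i-1}),\\
\Phi_{n,d}(f)=\sum_{n_1+\dots+n_l=n}(-1)^{l-1}\,\frac{P_{n_1}\cdots P_{n_l}}{P_1}\,
\prod_{i=1}^{l-1}\frac{t^{2(n_i+n_{i+1})\{(n_1+\dots+n_i)d/n\}}}{1-t^{2(n_i+n_{i+1})}},\\
Z_{n,d}(f)=\lim_{t\to1}\Phi_{n,d}(f).
\end{gathered}
\end{equation}
The sum is over ordered partitions into positive integers. It is homogeneous of degree $n-1$ in $f$, and $Z_{1,d}=1$. If $f$ is symmetric only after multiplication by a power of $t$, we apply $Z_{n,d}$ to that multiple. The limit will be shown to exist whenever we use it.

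Let $c_2,\dots,c_N$ be polynomial generators of $H^*(BPU(N);\RR)$. The universal bundle over $M\times\Sigma$ gives classes $\mu_i(\alpha)=c_i/\alpha\in H^*(M;\RR)$ for $\alpha\in H_*(\Sigma;\RR)$. We need two known results.

First, $M$ is a closed connected oriented manifold of even dimension, and the classes $\mu_i(\alpha)$ generate its real cohomology ring \cite{AB}. A mapping class therefore acts on $H^*(M;\RR)$ through its image $\phi\in Sp(2g,\Z)$, by $\mu_i(\alpha)\mapsto\mu_i(\phi\alpha)$.

Second, the graded trace of this action is
\begin{equation}\label{E:frohman}
\sum_i(-t)^i\tr\big(\phi\,|\,H^i(M;\RR)\big)
=t^{(g-1)(N^2-1)}\,\Phi_{N,d}\Big(\frac{t^{1-g}\det(1-t\phi)}{(1-t)^2}\Big).
\end{equation}
This is Frohman's version \cite{F} of the Atiyah--Bott recursion, solved by Zagier's formula \cite{Z}; see \cite{BN}. We have only collected the powers of $t$ that depend on $g$. Since $Sp(2g,\Z)$ is Zariski dense in $Sp(2g,\RR)$, the latter group also preserves the relations among the $\mu_i(\alpha)$. So it acts on $H^*(M;\RR)$, and \eqref{E:frohman} holds for all its elements.

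\begin{lemma}\label{L:regular}
If $f$ has no pole at $t=1$, then $Z_{n,d}(f)=f(1)^{n-1}$.
\end{lemma}

\begin{proof}
Each term of $\Phi_{n,d}(f)$ is a product of $n-1$ values $f(t^{2i-1})$ and a coefficient independent of $f$. The coefficient is regular at $t=1$, since it has $l$ simple zeros in its numerator and $l$ in its denominator. Hence $Z_{n,d}(f)=f(1)^{n-1}Z_{n,d}(1)$. In genus one $M$ is a point, so \eqref{E:frohman} with $\phi=1$ gives $Z_{n,d}(1)=1$.
\end{proof}

\subsection{A Lefschetz number}

\begin{proposition}\label{P:total}
For every admissible bundle and every framing,
\[
\lambda_1(Y,E)=N\,Z_{N,d}\big(\tau(t^\theta)\big).
\]
\end{proposition}

\begin{proof}
Changing the framing by $\pm h$ multiplies the left side by $(\pm1)^{N^2-1}$ and the right side by $(\pm1)^{N-1}$. These signs agree, so it is enough to treat one framing. We take the one for which $J$ interchanges the two copies of $C^*(\Sigma)$ in \eqref{E:cone} and matches the $k$ one-handles with the $k$ two-handles.

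Let $x_1,\dots,x_k$ be the circles in $X_0$, so that $H_1(X_0;\RR)=H_1(\Sigma;\RR)\oplus\RR^k$. Abelianizing the words gives linear maps
\[
\bj_*=\begin{pmatrix}\mathsf A\\\mathsf B\end{pmatrix}:H_1(\Sigma;\RR)\to H_1(X_0;\RR),\qquad
\br_*=\begin{pmatrix}\mathsf C\\\mathsf D\end{pmatrix}:\RR^k\to H_1(X_0;\RR).
\]
In degrees $0$ and $2$, the map $j$ agrees with the inclusion on homology. From \eqref{E:cone} we read off
\begin{equation}\label{E:Xi}
\tau(t^\theta)=\frac{\Xi(t)}{(1-t)^2},\qquad
\Xi(t)=\det\begin{pmatrix}1-t\mathsf A&\mathsf C\\-t\mathsf B&\mathsf D\end{pmatrix}.
\end{equation}

\emph{Step 1: an intersection number.} Let $Q=(\R\times G^k)/PU(N)$, with projection $q:Q\to M$. Let $Q_0\subset Q$ be the set where $\br=1$. Near $Q_0$, the map $\pi\circ\bj$ induces a second map $q_+$ to $M$. Forgetting $T$ is a local equivalence from $\sigma$ to the section $(-\exp_q^{-1}q_+,\log\br)$ of $q^*TM\oplus\g^k$. It is $N$-to-one on zeros, because \eqref{E:rel} determines $T$ up to the center of $G$.

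The framing orients this section by the natural isomorphism $TQ\cong q^*TM\oplus\g^k$. To see this, write $C^*(\Sigma;\g_E)$ as the sum of $H^1(\Sigma;\g_E)=TM$ and an acyclic complex. The linearization is what remains of \eqref{E:cone} after the two copies of the acyclic complex are cancelled. These copies have opposite differentials and are interchanged by $J$. Together they contribute the determinant of an invertible skew-symmetric matrix, which is positive. On what remains, $J$ is the identity.

View $\br$ as the self-map $(y,x)\mapsto(y,\br(y,x))$ of $Q$. Let $\Omega\in H^*(Q)$ be dual to the section $x=1$, and let $\sum_\nu e_\nu^\vee\times e_\nu$ be dual to the diagonal of $M\times M$. We have shown that
\[
\frac{\lambda_1}N=\sum_\nu\int_Q\br^*\Omega\cup q^*e_\nu^\vee\cup q_+^*e_\nu,
\]
where $\br^*\Omega$ is represented by a Thom form supported near $Q_0$.

\emph{Step 2: dependence on the matrices.} The universal bundle extends over $Q\times X_0$, so $\mu_i(\alpha)\in H^*(Q)$ is defined for all $\alpha\in H_*(X_0)$. By the Leray--Hirsch theorem, $H^*(Q)$ is the exterior algebra over $H^*(M)$ on the classes $\mu_i(x_l)$. These classes vanish on the section $x=1$, and so they annihilate $\Omega$. Comparing degrees gives $\Omega=\kappa\prod_{i,l}\mu_i(x_l)$ for a constant $\kappa$. Hence $\br^*\Omega=\kappa\prod_{i,l}\mu_i(\br_*x_l)$.

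The universal bundle also extends over $Q_0\times X$. On $Q_0$ we therefore have $q_+^*\mu_i(\alpha)=\mu_i(\bj_*\alpha)$, where $\bj_*$ is the identity in degrees $0$ and $2$. The same holds near $Q_0$, since $Q_0$ is compact and semialgebraic and so is a deformation retract of a neighborhood. Write each $e_\nu$ as a polynomial in the $\mu_i(\alpha)$, and let $e_\nu(\bj_*)$ be the result of replacing each $\alpha$ by $\bj_*\alpha$. Then $\lambda_1/N$ equals
\[
\Psi(\bj_*,\br_*)=\kappa\sum_\nu\int_Q\ \prod_{i=2}^N\prod_{l=1}^k\mu_i(\br_*x_l)\cup q^*e^\vee_\nu\cup e_\nu(\bj_*).
\]
This expression is a polynomial function of arbitrary real matrices $\mathsf A,\mathsf B,\mathsf C,\mathsf D$.

\emph{Step 3: evaluation.} Suppose first that $\mathsf D$ is invertible and that $\phi=\mathsf A-\mathsf C\mathsf D^{-1}\mathsf B$ is symplectic. The map $\bj_*-\phi$ takes values in the image of $\br_*$. For $\alpha$ in this image, $\mu_i(\alpha)$ annihilates the product in $\Psi$. We may thus replace $\bj_*$ by $\phi$. Integration over the fiber of $q$ gives
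\[
\Psi=(\det\mathsf D)^{N-1}\sum_i(-1)^i\tr(\phi\,|\,H^i(M;\RR)).
\]
We also have $\Xi(t)=\det\mathsf D\cdot\det(1-t\phi)$. By \eqref{E:frohman} and homogeneity, the following statement holds.
\begin{enumerate}
\item[$(*)$] The function $f=t^{1-g}\,\Xi/(1-t)^2$ is symmetric, and $t^{(g-1)(N^2-1)}\Phi_{N,d}(f)$ is a polynomial of degree at most $\dim M$ whose value at $1$ is $\Psi$.
\end{enumerate}
Because of the degree bound, $(*)$ is a closed condition on the matrices. It remains to check it for the matrices that come from $Y$.

If $\br_*$ is not injective, then $\Psi=0$ and $\Xi=0$, so $(*)$ holds. Otherwise $H_1(X;\RR)$ has dimension $2g$. Let $\varpi:H_1(X_0;\RR)\to H_1(X;\RR)$ be the projection. The two ends of the cobordism induce $i_-=\varpi|_{H_1(\Sigma)}$ and $i_+=\varpi\bj_*$. By Poincar\'e duality, the kernel of
\[
(i_-,i_+):H_1(\Sigma;\RR)\oplus H_1(\Sigma;\RR)\to H_1(X;\RR)
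\]
is Lagrangian for the difference of the intersection forms.

Precompose this map with a symplectic automorphism close to the identity which makes the kernel transverse to the first summand. For the new pair $(i'_-,i'_+)$, the map $i'_-$ is invertible and $(i'_-)^{-1}i'_+$ is symplectic. Let $\varpi'$ equal $i'_-$ on $H_1(\Sigma;\RR)$ and $\varpi$ on $\RR^k$. Since $\varpi$ is onto, there are $\br'_*$ and $\bj'_*$ close to $\br_*$ and $\bj_*$ with $\varpi'\br'_*=0$ and $\varpi'\bj'_*=i'_+$. The image of $\br'_*$ is $\ker\varpi'$, which is transverse to $H_1(\Sigma;\RR)$. So $\mathsf D'$ is invertible, and $\mathsf A'-\mathsf C'(\mathsf D')^{-1}\mathsf B'=(i'_-)^{-1}i'_+$. Thus $(*)$ holds for matrices arbitrarily close to the given ones, and hence for the given ones.
\end{proof}

\section{The fixed points}

We now fix a subgroup $K\subset\Gamma$ and reduce $\lambda_K$ to total counts on a cover.

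\subsection{Fixed connections as direct images}

For $[A]\in(\B^*)^K$, the commutators of the $u_\chi$ are scalars. They form an alternating bicharacter $\beta:K\times K\to U(1)$, which is locally constant in $[A]$. Accordingly $\lambda_K=\sum_\beta\lambda_{K,\beta}$.

Fix an alternating bicharacter $\beta$. In this section $R$ denotes its radical, and
\[
r=|R|,\qquad s^2=|K/R|,\qquad n=N/rs .
\]
Lemma~\ref{L:exist} will show that this agrees with \eqref{E:snR} for any $\beta$ that contributes. Write $K^*$ for the dual group of $K$, and $R^\perp\subset K^*$ for the annihilator of $R$. Evaluation gives a surjection $H\to K^*$. Let $p:\tilde Y\to Y$ be the connected cover with group $K^*/R^\perp=R^*$. Then $p_*H_1(\tilde Y;\Z)=H_R$. Put
\[
I=\ker(p_*\RR\to\RR),\qquad\text{so that}\qquad I\otimes\C=\bigoplus_{1\ne\chi\in R}\C_\chi .
\]

Choose a $U(1)$-valued cocycle on $K/R$ with commutator $\beta$, and use it to twist the product in $\A=\bigoplus_{\chi\in K}\C_\chi$. The center of this flat bundle of algebras is $\bigoplus_{\chi\in R}\C_\chi=p_*\C$. Hence $\A$ is the direct image of a flat bundle of algebras on $\tilde Y$. Its fiber is the twisted group algebra of $K/R$, which is the algebra of $s\times s$ matrices. Its holonomy is a composite
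\[
\pi_1\tilde Y\to R^\perp\to PU(s).
\]
Let $v\in H^2(R^\perp;\Z_s)$ be the obstruction to lifting the second map to $SU(s)$. Since $H^3(\tilde Y;\Z)$ has no torsion, the $PU(s)$ bundle lifts to a projectively flat Hermitian bundle $V$ of rank $s$. Thus $\A=p_*\End V$, and $c_1(V)\bmod s$ is the pullback of $v$.

\begin{lemma}\label{L:clifford}
An irreducible connection of rank $N$ is fixed by $K$ with bicharacter $\beta$ if and only if it is isomorphic to $p_*(E'\otimes V)$ for some unitary connection $E'$ of rank $n$ over $\tilde Y$. In that case there are exactly $|K|$ isomorphism classes of such $E'$, and
\begin{equation}\label{E:split}
\g_E^K=p_*\g_{E'}\oplus I .
\end{equation}
\end{lemma}

\begin{proof}
A class in $H^2(K;U(1))$ is determined by its commutator. So the connection is fixed with bicharacter $\beta$ exactly when the $u_\chi$ exist and can be scaled to make $E$ a parallel unitary $\A$-module. Two such scalings differ by a character of $K$. The resulting $|K|$ modules are pairwise non-isomorphic, because parallel automorphisms of $E$ are scalars. Finally, $E'\mapsto p_*(E'\otimes V)$ is an equivalence from unitary connections over $\tilde Y$ to parallel unitary $\A$-modules, and the commutant of $\A$ is $p_*\End E'$.
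\end{proof}

In particular, we need only consider those $\beta$ for which $n$ is an integer.

\begin{lemma}\label{L:vanish}
If $I$ is not acyclic, then $\lambda_{K,\beta}=0$.
\end{lemma}

\begin{proof}
Since $H^0(Y;I)=H^3(Y;I)=0$, there is a non-zero harmonic one-form $\eta$ with values in $I$. Pass to the $|K|$-fold cover of the fixed set on which a module structure is chosen. There, \eqref{E:split} makes $*\eta$ a $d_A$-closed two-form with values in $\g_E^K$.

View $\eta$ as a closed form on $\tilde Y$. The $L^2$ product of $F_A^0$ with $*\eta$ is a constant multiple of $([\eta]\cup c_1(E'\otimes V))[\tilde Y]$. It is locally constant, so it vanishes near the zero set. The section $F_A^0+\ep\,{*\eta}$ therefore has no zeros in that neighborhood when $\ep\ne0$. Hence $|K|\,\lambda_{K,\beta}=0$.
\end{proof}

\subsection{The possible determinants}

Let $\Nm$ be the norm of $p$ on line bundles with connection. On Chern classes it is the transfer $p_!$, which is Poincar\'e dual to $p_*$ on $H_1$. For any bundle $B$ over $\tilde Y$,
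\begin{equation}\label{E:det}
\det p_*B=\Nm(\det B)\otimes(\det p_*\C)^{\operatorname{rank}B}.
\end{equation}
It follows that $p_*(E'\otimes V)$ lies in $\M$ if and only if $E'$ is projectively flat and $\Lambda=\det E'$ satisfies
\begin{equation}\label{E:Lambda}
\frac{F_\Lambda}n+\frac{F_{\det V}}s=\frac{p^*F_L}N,\qquad
\Nm(\Lambda)^s\otimes(\det p_*V)^n\cong L .
\end{equation}
Let $\LL_\beta$ be the set of isomorphism classes of Hermitian line bundles with connection that satisfy \eqref{E:Lambda}.

\begin{lemma}\label{L:exist}
\begin{enumerate}
\item[(a)] Suppose that $I$ is acyclic and $\Lambda\in\LL_\beta$. Then $s$, $n$ and $R$ are given by \eqref{E:snR}, and $K$ is compatible with $E$. The surface $\tilde\Sigma=p^{-1}(\Sigma)$ is connected, and $s\deg\Lambda|_{\tilde\Sigma}\equiv d\pmod n$.
\item[(b)] Suppose that $K$ is compatible with $E$. Define $R$ by \eqref{E:snR}, and suppose that $\tau(\chi)\ne0$ for $1\ne\chi\in R$. Then exactly one $\beta$ with radical $R$ has $\LL_\beta\ne\emptyset$.
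\end{enumerate}
\end{lemma}

\begin{proof}
In both parts $I$ is acyclic, so $p$ is an isomorphism on real homology.

\emph{Step 1: a criterion.} Put $c=c_1(E)-n\,c_1(p_*V)$. We claim that $\LL_\beta\ne\emptyset$ if and only if $c\in sH_R$. Necessity follows from the second equation in \eqref{E:Lambda}.

Conversely, let $c=s\,p_!\tilde c$. Since $p_!$ is injective on real cohomology, the curvature prescribed by the first equation represents $\tilde c$. Choose $\Lambda$ with this curvature and Chern class. The two sides of the second equation then differ by an element of the identity component of $H^1(Y;U(1))$. The map $\Nm^s$ is onto between identity components, so we can correct $\Lambda$ by a flat bundle. This proves the claim. Dually, it says that
\begin{equation}\label{E:crit}
\LL_\beta\ne\emptyset\iff\psi(c)=1\text{ for every character $\psi$ of $H$ with }\psi^s\in R .
\end{equation}

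\emph{Step 2: the shape of $K$.} Let $\Lambda\in\LL_\beta$. Taking degrees over $\Sigma$ gives
\begin{equation}\label{E:deg}
d=s\deg\Lambda|_{\tilde\Sigma}+n\deg V|_{\tilde\Sigma}.
\end{equation}
The components of $\tilde\Sigma$ are permuted transitively by the deck group, so they are homologous over $\RR$. Their number therefore divides $d$. It also divides $r$, hence $N$, and so $\tilde\Sigma$ is connected. Equation \eqref{E:deg} also shows that $n$ and $\deg V|_{\tilde\Sigma}$ are prime to $s$. In particular the fraction $|K|/N=s/n$ is in lowest terms.

Let $\ell$ be a prime dividing $s$, and let $s_\ell$ be the $\ell$-part of $s$. The class $p_!c_1(V)\bmod s$ is pulled back from the transfer of $v$ to $H^2(K^*;\Z_s)$. This transfer is thus non-zero modulo $\ell$ on the image of $[\Sigma]$. The group $H_2(K^*;\Z)$ is generated by tori, so the transfer is non-zero modulo $\ell$ on the torus given by some homomorphism $\Z^2\to K^*$. Let $S$ be its image.

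The value on this torus is $[K^*:SR^\perp]$ times the commutator, in $\Z_s$, of lifts to $SU(s)$ of two generators of $S\cap R^\perp$. So the index is prime to $\ell$, and the order of the commutator is divisible by $s_\ell$. The second fact forces $s_\ell^2$ to divide $|S\cap R^\perp|$. Since $|R^\perp|=s^2$, the group $S$ contains the Sylow $\ell$-subgroup of $R^\perp$, which is then $\Z_{s_\ell}^2$. By the first fact, $S$ also contains the Sylow $\ell$-subgroup of $K^*$, which is therefore generated by two elements. As this holds for all $\ell$ dividing $s$, we obtain
\begin{equation}\label{E:shape}
K=\langle a\rangle\times\langle b\rangle\times K',\quad\gcd(|K'|,s)=1,\quad K/R\cong\Z_s^2,\quad R=K^s .
\end{equation}

\emph{Step 3: compatibility.} We may now assume \eqref{E:shape} in both parts. The characters in \eqref{E:crit} are the products $\chi\psi'$ with $\chi\in K$ and $(\psi')^s=1$. We examine the two factors in turn.

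Let $\chi\in K$ have order $e$, and let $p_\chi$ be the associated cyclic cover. The subalgebra of $\A$ generated by $\C_\chi$ is isomorphic to $(p_\chi)_*\C$. Hence the $\A$-module $(p_*V)^{\oplus n}$, which has rank $N$, is a direct image under $p_\chi$. By \eqref{E:det}, its determinant is a norm times the power $N(e-1)/2$ of $\C_\chi$. This exponent is congruent to $\binom N2$ modulo $e$, and $\chi$ is trivial on the Chern class of a norm. So $\chi(c)=1$ is exactly the equation in (C1).

The characters $\psi'$ impose the condition $c\equiv0\pmod s$. By \eqref{E:det}, this reads $c_1(E)\equiv n\,p_!c_1(V)\pmod s$. Let $x,y:R^\perp\to\Z_s$ be the restrictions of $a$ and $b$. They are coordinates on $R^\perp$. The two basis elements act by clock and shift matrices. Their lifts to $SU(s)$ have $s$th power $(-1)^{s-1}$, and their commutator is a primitive $s$th root of unity. These data determine the central extension, so
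\[
v=u\,x\cup y+\tbinom s2\big(c_1(x)+c_1(y)\big).
\]
Here $u$ runs once through the units of $\Z_s$ as $\beta$ runs through the bicharacters with radical $R$.

Computing factor by factor in $K^*$, we find that the transfer of $x\cup y$ is $|K'|\,\bar a\cup\bar b$. The classes $c_1(x)$ and $c_1(y)$ are restrictions, so their transfers are $r\,c_1(a)$ and $r\,c_1(b)$. Also $nr\binom s2\equiv\binom N2\equiv-\binom N2\pmod s$. The condition becomes
\[
c_1(E)+\tbinom N2\big(c_1(a)+c_1(b)\big)\equiv n|K'|\,u\;\bar a\cup\bar b\pmod s .
\]
This implies (C2). Conversely, assume (C2). Evaluation on $\Sigma$ shows that the multiplier of $\bar a\cup\bar b$ in (C2) is unique and is a unit, since $d$ is a unit and torsion classes vanish on $\Sigma$. As $n|K'|$ is a unit, exactly one $u$ satisfies the condition.
\end{proof}

\subsection{The number of determinants}

\begin{lemma}\label{L:count}
If $I$ is acyclic and $\LL_\beta\ne\emptyset$, then
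\[
|\LL_\beta|=r^2\,|H_R/sH_R|\cdot|\tau(I)| .
\]
\end{lemma}

\begin{proof}
The set $\LL_\beta$ is a torsor for the kernel of $\Nm^s$ on $H^1(\tilde Y;U(1))$. The order of this kernel is $|\ker\Nm|$ times the order of the $s$-torsion in the image of $\Nm$.

The image consists of the flat line bundles whose Chern class lies in the torsion subgroup of $H_R$. It is isomorphic to the product of that subgroup with a torus of dimension $b_1(Y)$. Its $s$-torsion thus has order $|H_R/sH_R|$.

Let $I_\Z=\ker(p_*\Z\to\Z)$, and consider the sequence
\[
0\to I/I_\Z\to p_*U(1)\to U(1)\to0 .
\]
The last map is onto on $H^0$. Since $I$ is acyclic, it follows that $\ker\Nm=H^1(Y;I/I_\Z)=H^2(Y;I_\Z)$. Similarly, $H^1(Y;I_\Z)=H^0(Y;I/I_\Z)$ is the group of $r$th roots of unity. The group $H^3(Y;I_\Z)=H_0(Y;I_\Z)$ is the augmentation ideal of $\Z[R^*]$ modulo its square, which is $R^*$. Up to sign, the torsion of a rationally acyclic integral complex is the alternating product of the orders of its cohomology groups. Hence $|\tau(I)|=|\ker\Nm|/r^2$.
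\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:tori}}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $s,n,R$ be as in \eqref{E:snR}. Suppose that $K$ is not compatible, or that $\tau(\chi)=0$ for some $1\ne\chi\in R$. Then Lemmas~\ref{L:vanish} and \ref{L:exist}(a) show that every $\lambda_{K,\beta}$ vanishes. Otherwise, the same lemmas show that $\lambda_K=\lambda_{K,\beta}$ for the bicharacter of Lemma~\ref{L:exist}(b).

For $\Lambda\in\LL_\beta$, let $E'_\Lambda$ be the bundle of rank $n$ over $\tilde Y$ with determinant $\Lambda$. Consider the map $E'\mapsto p_*(E'\otimes V)$ from the disjoint union of the spaces $\B^*(E'_\Lambda)$ to $(\B^*)^K$, near the projectively flat connections. By \eqref{E:Lambda}, it intertwines the traceless curvatures through the inclusion $p_*\g_{E'}\subset\g_E^K$. Since $I$ is acyclic, it is a local equivalence. By (T1) and (T2), it multiplies orientations by the sign of
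\[
\tau(I)=\prod_{1\ne\chi\in R}\tau(\chi).
\]
By Lemma~\ref{L:clifford}, it is $|K|$-to-one onto the zeros with bicharacter $\beta$. Lemma~\ref{L:euler} gives
\[
|K|\,\lambda_K(Y,E)=\sign\tau(I)\sum_{\Lambda\in\LL_\beta}\lambda_1(\tilde Y,E'_\Lambda).
\]

Each $E'_\Lambda$ has degree congruent to $d'$ modulo $n$ on the connected surface $\tilde\Sigma$. By Proposition~\ref{P:total}, (T1) and (T2), every summand equals
\[
n\,Z_{n,d'}\Big(\prod_{\chi\in R}\tau(\chi t^\theta)\Big).
\]
This is also true for $n=1$, when the moduli space is a single positive point. Now use Lemma~\ref{L:count}. Since $|K|=rs^2$ and $N=nrs$, we have $nr^2/|K|=N/s^3$, and \eqref{E:main1} follows.

If $b_1(Y)\ge2$, the argument of $Z_{n,d'}$ is a Laurent polynomial whose value at $1$ is $\prod_{\chi\in R}\Delta(\chi)$. Lemma~\ref{L:regular} then gives \eqref{E:main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tori}]
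We have $H_R\cong\Z^3$, so $|H_R/sH_R|=s^3$. The torsion classes $c_1(\chi)$ vanish, so (C1) says that $K\subset\Gamma_w\cong\Z_N^2$. Such a $K$ is a product of two cyclic groups, and hence has a splitting as in (C2).

For any such splitting, $\bar a$ and $\bar b$ form a basis of the annihilator of $w$ in $H^1(Y;\Z_s)$. Complete them to a basis of $H^1(Y;\Z_s)$ by a class $z$ with $(z\cup w)[Y]=1$. The class $\bar a\cup\bar b$ pairs to zero with $\bar a$ and $\bar b$, and to a unit times $m$ with $z$. It is therefore a unit times $mw$. Thus (C2) holds if and only if $m$ is prime to $s$. Now apply \eqref{E:main2} with $\Delta(1)=m^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:prime}]
By Theorem~\ref{T:tori}, the subgroups $\Gamma_w$, $C$ and $1$ have $N\ep$, $N\Delta_C$ and $Nm^{2N-2}$ fixed points on $\bl$, and all other subgroups have none. The stated virtual $\Gamma$-set has the same fixed point numbers.
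\end{proof}

\begin{remark}\label{R:trefoil}
Let $Y$ be zero surgery on the Borromean rings with a trefoil tied into the first component. Then $m=\pm1$ and $\Delta=t_1-1+t_1^{-1}$. The total count is $N$ in every rank, as it is for $T^3$. Let $a$ and $b$ be the characters of order two dual to the first two meridians, and take $N=2$ and $w=a\cup b$. Corollary~\ref{C:prime} gives
\[
\bl(Y,E)=[\Gamma/\Gamma_w]-2[\Gamma/\langle a\rangle]-2[\Gamma/\langle ab\rangle]+2[\Gamma].
\]
For $T^3$, only the first term is present.
\end{remark}

\section{The Rohlin invariants of odd homology tori}

In this section we prove Theorem~\ref{T:rohlin}. By Corollary~\ref{C:prime}, $n_a=(\Delta(a)-1)/2$, so we need $\Delta(a)$ modulo $8$. We adapt Levine's argument \cite{Le} relating the determinant of a knot to its Arf invariant.

\subsection{Calculating $\Delta(a)$}

Lift $a$ to a primitive class $\theta\in H^1(Y;\Z)$. Integral surgery on three curves representing a basis of $H$ turns $Y$ into a homology sphere. Thus $Y$ is zero surgery on an algebraically split link $k_1\cup k_2\cup k_3$ in a homology sphere. We choose the basis so that $\theta$ is dual to the first meridian.

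Let $S$ be a Seifert surface for $k_1$, of genus $g$, disjoint from $k_2$ and $k_3$. Its capped-off version $\hat S\subset Y$ is dual to $\theta$. Let $\Theta$ be its Seifert matrix, and let $\ell=(\ell_2\ \ell_3)$ be the $2g\times2$ matrix of linking numbers with $k_2$ and $k_3$. The Mayer--Vietoris sequence presents the first homology of the infinite cyclic cover of $Y$ by the matrix
\[
\begin{pmatrix}t\Theta-\Theta^\top&(t-1)\ell\\\ell^\top&0\end{pmatrix}.
\]
The matrix in \eqref{E:Xi}, formed using $\hat S$, presents the same module. So $\Delta(t^\theta)$ agrees up to a unit with
\[
D(t)=t^{1-g}\det\begin{pmatrix}t\Theta-\Theta^\top&\ell\\\ell^\top&0\end{pmatrix}.
\]
Transposition shows that $D(t^{-1})=D(t)$. The vectors $\ell_2$ and $\ell_3$ are the restrictions to $\hat S$ of classes that complete $\theta$ to a basis. Hence
\[
D(1)=\big(\ell_2^\top(\Theta-\Theta^\top)^{-1}\ell_3\big)^2=m^2\ne0,
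\]
and the unit is $1$. Setting $t=-1$, we obtain
\[
\Delta(a)=(-1)^{g+1}\det\mathsf Q,\qquad
\mathsf Q=\begin{pmatrix}\Theta+\Theta^\top&\ell\\\ell^\top&0\end{pmatrix}.
\]

The form $\mathsf Q$ is even and has rank $2g+2$. Its determinant is odd, because $D(-1)\equiv D(1)\pmod2$. Over the $2$-adic integers it is therefore a sum of planes $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. These have determinants $-1$ and $3$, and Arf invariants $0$ and $1$. Let $q$ be the mod $2$ quadratic form of $\mathsf Q$, that is,
\[
q(v,y,z)=v^\top\Theta v+y\,\ell_2^\top v+z\,\ell_3^\top v .
\]
We conclude that $\Delta(a)\equiv1+4\Arf(q)\pmod8$. Thus $n_a$ is even, and $n_a/2\equiv\Arf(q)\pmod 2$.

\subsection{Calculating the Rohlin invariants}

The spin structures of $Y$ induce on $\hat S$ the four quadratic forms $q_{y,z}=q(\,\cdot\,,y,z)$ with $y,z\in\Z_2$. Each form comes from one pair $\{\s,\s+a\}$. The difference $\rho(Y,\s+a)-\rho(Y,\s)$ is the Arf invariant of the induced form; see \cite[Section 4]{KT} or \cite{Lin}. Evaluating the Gauss sum of $q$ by summing over $v$ first gives
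\[
2^{g+1}(-1)^{\Arf(q)}=2^g\sum_{y,z}(-1)^{\Arf(q_{y,z})}.
\]
Therefore
\begin{equation}\label{E:three}
\rho(Y,\s+a)-\rho(Y,\s)\equiv n_a/2\pmod2
\end{equation}
for exactly three of the four pairs.

In particular, the sum of the eight Rohlin invariants is odd. As a polynomial in affine coordinates $x_1,x_2,x_3$ on the set of spin structures, $\rho$ thus contains the monomial $x_1x_2x_3$. A suitable product $(x_1+\alpha_1)(x_2+\alpha_2)(x_3+\alpha_3)$ has the same cubic and quadratic terms. So $\rho$ is the sum of an affine function and the characteristic function of a single spin structure $\s_0$.

By \eqref{E:three}, the linear part of the affine function sends $a$ to $n_a/2$, and the exceptional pair is $\{\s_0,\s_0+a\}$. This gives the formula in Theorem~\ref{T:rohlin}. Only $\s_0$ lies in the exceptional pair for every $a$, which proves uniqueness. \qed

\begin{remark}
The constant $\rho(Y,\s_0)$ cannot be recovered from $\bl$. Connected sum with the Poincar\'e sphere changes it and leaves $\Delta$ unchanged. The assumption that $m$ is odd is also needed. Zero surgeries on the three-component unlink and on the split union of a trefoil with two unknots both have $\Delta=0$ and $\bl=0$. The Rohlin invariant is independent of the spin structure for the first manifold but not for the second.
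\end{remark}

\end{document}
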